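\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\vp}{\varphi}
\newcommand{\var}{\mathrm{var}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
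\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\PE}{ParEnd}
\DeclareMathOperator{\SPE}{SParEnd}

\begin{document}

\title[Parabolic mirror symmetry in prime rank]{A Short Proof of Topological Mirror Symmetry for Parabolic Higgs Bundles of Prime Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gothen and Oliveira that, for $n=2,3$, the moduli spaces of strongly parabolic $\SL(n,\C)$- and $\PGL(n,\C)$-Higgs bundles with full flags and arbitrary generic weights have the same stringy $E$-polynomial. The proof works for every prime $n$. It determines the variant $E$-polynomial from two divisibility properties and its leading term.
\end{abstract}

\maketitle

\section{Introduction}

The Hitchin systems of $\SL(n,\C)$ and $\PGL(n,\C)$ on a curve $X$ are fibred over the same base, with dual general fibres. This led Hausel and Thaddeus \cite{HT1,HT2} to conjecture that the two moduli spaces have equal stringy $E$-polynomials, a statement known as topological mirror symmetry. For ordinary Higgs bundles, where a twist by a gerbe is required, they verified it in ranks two and three. Groechenig--Wyss--Ziegler \cite{GWZ} proved it in every rank by $p$-adic integration, and Maulik--Shen \cite{MS} did so by support theorems and vanishing cycles.

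The parabolic version was proposed in \cite{HT1}, where ranks two and three were announced. Gothen and Oliveira \cite{GO} proved these two cases, for full flags and any generic weights. They use Thaddeus' description of wall crossing \cite{Tha} to make the weights small, and then sum the contributions of the $\C^*$-fixed components of type $(1,\dots,1)$ with the help of a combinatorial identity. That the other components contribute nothing is taken from earlier work, in rank three from the memoir \cite{GGM}. Su--Wang--Wen \cite{SWW} and Shen \cite{Shen} later treated all ranks and flag types by extending \cite{GWZ}. Their method needs $p$-adic integration on orbifolds, duality for abelian varieties over local fields, and a passage from point counts to Hodge numbers.

In this paper we reprove the theorem of \cite{GO} by a more elementary argument, which covers all prime ranks at once (Theorem~\ref{thm:main}). Composite ranks are not covered. Let $\cM$ be the $\SL(n,\C)$-moduli space, let $2N$ be its dimension, and put $m=(n-1)(g-1)$, where $g$ is the genus of $X$. The main task is to find the variant polynomial $E(\cM)^\var$, which records the cohomology that is not invariant under the $n$-torsion of $\Jac(X)$. We show that this polynomial
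\begin{enumerate}
\item[(a)] is divisible by $(uv)^N$;
\item[(b)] is divisible by $((1-u)(1-v))^m$;
\item[(c)] has degree $2(N+m)$, with leading coefficient given by a count of irreducible components.
\end{enumerate}
The two factors are coprime and their degrees add up to $2(N+m)$, so these properties determine the polynomial. Property (a) comes from the symplectic form. For (b) and (c) we give the residues of the Higgs field generic eigenvalues. This preserves $E$-polynomials and makes every spectral curve integral, so that flags, weights and stability play no further role. Only the spectral curves normalized by an unramified cyclic cover of $X$ then contribute, and the factor in (b) is the $E$-polynomial of the Prym variety of that cover.

Besides standard facts about curves and $E$-polynomials, we use the construction and deformation theory of the moduli spaces, the Bia\l ynicki-Birula decomposition, the spectral correspondence, and the irreducibility of the compactified Jacobian of an integral curve on a smooth surface. No $\C^*$-fixed component has to be described, and no result of \cite{GO} is used. Nor do we use wall crossing, the decomposition theorem or arithmetic methods.

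Several of the ideas are borrowed. The reduction to the variant part is from \cite{HT2}, and the description of fixed points as direct images is from Narasimhan--Ramanan \cite{NR}. Hausel--Mellit--Minets--Schiffmann \cite[\S8]{HMMS} vary the residues to reach integral spectral curves, as does Wen \cite{Wen} for $\SL(n,\C)$. Our comparison of the special and general fibres is Nakajima's argument from the appendix to \cite{CBV}. That variant cohomology lives where the Prym variety is disconnected is an observation of Ng\^o \cite{Ngo1}, whose relation to mirror symmetry is explained in \cite{Hau}. The closest precedent for our proof is the work of Hausel--Pauly \cite{HP}, who combine this observation with a dimension count to bound the degrees of the variant cohomology; see also \cite[\S4.4]{dCHM}. De Cataldo--Maulik--Shen \cite{dCMS} use a bound of this kind in prime rank, but with the mirror symmetry formula as an input. Property (b) is a numerical counterpart of Ng\^o's freeness theorem \cite[\S7]{Ngo2}. We obtain it by the classical device of comparing sheaves on a singular curve with line bundles on its normalization (cf.\ \cite{Rego,Bea}). What appears to be new is that (a)--(c) suffice, and that all three have short direct proofs.

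The paper is organized as follows. Section~\ref{sec:moduli} introduces the moduli spaces. In Section~\ref{sec:mirror} we prove (a), state the main theorem and reduce it to two statements about generic residues. Section~\ref{sec:covers} describes the Higgs bundles attached to a cyclic cover. The two statements are proved in Sections~\ref{sec:variant} and~\ref{sec:stringy}.

\section{Parabolic Higgs bundles and their moduli}\label{sec:moduli}

\subsection{Basic assumptions}

Let $X$ be a smooth connected projective complex curve of genus $g\geq2$, with canonical bundle $K$. Fix a non-empty reduced divisor $D$, a line bundle $\Lambda$ of any degree $d$, and a prime $n$. We write
\[
m=(n-1)(g-1),\qquad \delta=\binom n2(2g-2+|D|),\qquad N=m+\delta,
\]
\[
c=\frac{(n!)^{|D|}}{n},\qquad \Pi=((1-u)(1-v))^m.
\]
Fix weights $0\leq\alpha_1(p)<\dots<\alpha_n(p)<1$ for each $p\in D$. We assume that they are \emph{generic}, that is,
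\[
n\Big(d'+\sum_{p\in D}\sum_{i\in I_p}\alpha_i(p)\Big)\neq r\Big(d+\sum_{p\in D}\sum_{i=1}^n\alpha_i(p)\Big)
\]
for all integers $d'$ and $0<r<n$, and all $r$-element subsets $I_p\subset\{1,\dots,n\}$.

\begin{definition}
A \emph{parabolic Higgs bundle} $(V,\vp)$ consists of a rank $n$ bundle $V$ with $\det V\cong\Lambda$, a full flag $V_p=V_{p,1}\supset\dots\supset V_{p,n+1}=0$ at each $p\in D$, and a trace-free map $\vp\colon V\to V\otimes K(D)$ whose residues preserve the flags. Let $\mu_{p,i}$ be the scalar by which $\res_p\vp$ acts on $V_{p,i}/V_{p,i+1}$. If all the $\mu_{p,i}$ vanish, $(V,\vp)$ is \emph{strongly parabolic}.
\end{definition}

Such a pair is \emph{stable} if every proper non-zero $\vp$-invariant subbundle has smaller parabolic slope than $V$. Since the weights are generic, semistability implies stability.

\subsection{Moduli spaces}

Let $\cP$ be the coarse moduli space of stable parabolic Higgs bundles. The characteristic polynomial and the scalars $\mu_{p,i}$ define morphisms
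\[
h\colon\cP\to\cA=\bigoplus_{i=2}^nH^0(X,K(D)^i),\qquad
\mu\colon\cP\to\ft=\Big\{(\xi_{p,i}) : \sum_i\xi_{p,i}=0\text{ for all }p\Big\}.
\]
The group $\C^*$ acts on $\cP$ by scaling $\vp$. The group $\Gamma=\Jac(X)[n]$ acts by tensor product; we write $L_\gamma$ for the line bundle given by $\gamma\in\Gamma$, and $e$ for the identity. The two actions commute. The moduli spaces of strongly parabolic $\SL(n,\C)$- and $\PGL(n,\C)$-Higgs bundles are
\[
\cM=\mu^{-1}(0)\qquad\text{and}\qquad\cM/\Gamma.
\]
We need the following foundational facts \cite{Y1,Y2}; see also \cite{BR,BY,LM}.
\begin{enumerate}
\item[(M1)] The space $\cP$ is quasi-projective and $h$ is proper.
\item[(M2)] The map $\mu$ is smooth of relative dimension $2N$. The fibre $\cM$ has a $\Gamma$-invariant symplectic form, on which $\C^*$ acts with weight one.
\end{enumerate}
We recall the reason for (M2). Deformations of $(V,\vp)$ relative to $\ft$ are controlled by the complex $[\vp,\cdot\,]\colon\PE_0(V)\to\SPE_0(V)\otimes K(D)$ of trace-free parabolic and strongly parabolic endomorphisms. This complex is its own Serre dual, and $\mathbb H^0=0$ by stability. Hence the obstruction space $\mathbb H^2$ vanishes, and duality gives the symplectic form on $\mathbb H^1$, which has dimension $2N$ by Riemann--Roch.

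\subsection{Generic residues and spectral curves}

Fix $\xi\in\ft$ such that $\xi_{p,1},\dots,\xi_{p,n}$ are distinct for each $p$, and
\begin{equation}\label{eq:generic}
\sum_{p\in D}\sum_{i\in I_p}\xi_{p,i}\neq0
\end{equation}
for all $0<r<n$ and all $r$-element subsets $I_p$. As $D$ is non-empty, these conditions exclude only finitely many hyperplanes. Put $\cM_\xi=\mu^{-1}(\xi)$.

We identify $K(D)_p$ with $\C$ by the residue. Then $h$ maps $\cM_\xi$ to the closed set $\cA_\xi\subset\cA$ of polynomials whose roots at each $p\in D$ are the $\xi_{p,i}$. For $a\in\cA_\xi$, let $\rho\colon C_a\to X$ be the spectral curve, cut out by $a$ in the total space of $K(D)$.

\begin{lemma}\label{lem:integral}
For every $a\in\cA_\xi$ the curve $C_a$ is integral. Forgetting the flags identifies the points of $\cM_\xi$ with the isomorphism classes of all pairs $(V,\vp)$ with $\det V\cong\Lambda$ and characteristic polynomial in $\cA_\xi$. Every family of such pairs defines a morphism to $\cM_\xi$.
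\end{lemma}

\begin{proof}
Suppose $a$ has a monic factor of degree $0<r<n$ over the function field of $X$. Since $X$ is normal, the sum of the roots of this factor is a regular section of $K(D)$. Its residue at each $p$ is a sum of $r$ of the $\xi_{p,i}$, so the residue theorem contradicts \eqref{eq:generic}. Thus $C_a$ is integral.

In particular $\vp$ has no proper non-zero invariant subbundle, and stability is automatic. The flags are forced, also in families: $V_{p,i}$ is the sum of the eigenlines of $\res_p\vp$ for $\xi_{p,i},\dots,\xi_{p,n}$.
\end{proof}

Two classical results therefore apply to every $a\in\cA_\xi$.
\begin{enumerate}
\item[(S1)] The functor $\rho_*$ identifies torsion-free sheaves of rank one on $C_a$ with pairs $(V,\vp)$, of any determinant, having characteristic polynomial $a$ \cite[Prop.~3.6]{BNR}.
\item[(S2)] Those sheaves $F$ with $\deg\rho_*F=d$ form a projective variety $\overline J_a$. Since $C_a$ lies on a smooth surface, $\overline J_a$ is irreducible \cite{AIK,Rego}. So the line bundles form a dense open subset, and $\dim\overline J_a$ is the arithmetic genus of $C_a$.
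\end{enumerate}

\section{Mirror symmetry}\label{sec:mirror}

\subsection{The (stringy) $E$-polynomial}

Our varieties are reduced and quasi-projective, and may be reducible. The $E$-polynomial of $Z$ is
\[
E(Z)=\sum_{k,i,j}(-1)^kh^{i,j}\big(H^k_c(Z)\big)u^iv^j.
\]
It is additive over finite partitions into locally closed subsets, multiplicative over products, and preserved by bijective morphisms. By the \emph{leading term} of a polynomial we mean its homogeneous part of highest degree. If $\dim Z=k$, the leading term of $E(Z)$ is $b\,(uv)^k$, where $b$ is the number of $k$-dimensional irreducible components. An abelian variety of dimension $k$ has $E$-polynomial $((1-u)(1-v))^k$.

If a finite group $G$ acts on $Z$, the invariant part of the cohomology defines $E(Z)^G=E(Z/G)$. This is additive over invariant partitions and preserved by equivariant bijective morphisms. For $G=\Gamma$ we set $E(Z)^\var=E(Z)-E(Z)^\Gamma$.

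\begin{lemma}\label{lem:abelian}
Let an abelian variety $A$ act on varieties $S$ and $H$, the action on $H$ being transitive with finite stabilizer $G$. If $S'$ is a fibre of an equivariant morphism $S\to H$, then $E(S)=E(A)\,E(S')^G$.
\end{lemma}

\begin{proof}
The action gives a bijective morphism $(A\times S')/G\to S$, where $G$ acts antidiagonally. Translations act trivially on $H^*(A)$, so the K\"unneth formula gives the result.
\end{proof}

The \emph{stringy $E$-polynomial} of $\cM/\Gamma$ is
\begin{equation}\label{eq:stringy}
E_\st(\cM/\Gamma)=E(\cM)^\Gamma+\sum_{\gamma\neq e}E(\cM^\gamma)^\Gamma(uv)^{F(\gamma)}.
\end{equation}
Here $\cM^\gamma$ is the fixed locus of $\gamma$, and $F(\gamma)=\sum w_j$, where the $e^{2\pi iw_j}$, with $0\leq w_j<1$, are the eigenvalues of $\gamma$ on the tangent space at a fixed point. Since $\gamma$ preserves a symplectic form, these eigenvalues occur in inverse pairs. Hence
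\begin{equation}\label{eq:shift}
F(\gamma)=N-\tfrac12\dim\cM^\gamma.
\end{equation}
We shall see that $\cM^\gamma$ has pure dimension, so the choice of fixed point does not matter.

\subsection{Deforming the residues}

\begin{proposition}\label{prop:deform}\mbox{}
\begin{enumerate}
\item The polynomial $E(\cM)^\var$ is divisible by $(uv)^N$.
\item For every $\gamma\in\Gamma$, including $e$, we have $E(\cM^\gamma)=E(\cM_\xi^\gamma)$ and $E(\cM^\gamma)^\Gamma=E(\cM_\xi^\gamma)^\Gamma$. If $\cM_\xi^\gamma$ has pure dimension $k$, then so does $\cM^\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cY\subset\cP$ be a smooth closed subvariety invariant under $\C^*\times\Gamma$. As $h$ is proper and $\C^*$ contracts $\cA$ to the origin, $\lim_{t\to0}t\cdot y$ exists for every $y\in\cY$. By Bia\l ynicki-Birula \cite{BB}, the points with limit in a given component of the $\C^*$-fixed locus form a locally closed subvariety, which is a bundle of affine spaces over that component. Its rank is the dimension of the positive weight part of the tangent space there. Let $\cY_r$ be the union of the fixed components for which this rank is $r$. Integration along the fibres commutes with $\Gamma$, so
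\begin{equation}\label{eq:BB}
E(\cY)=\sum_r(uv)^rE(\cY_r),\qquad E(\cY)^\Gamma=\sum_r(uv)^rE(\cY_r)^\Gamma.
\end{equation}

(1) At a $\C^*$-fixed point of $\cM$, the symplectic form pairs the weights $j$ and $1-j$. Exactly one of these is positive, so only $r=N$ occurs in \eqref{eq:BB}.

(2) Let $\cX=\mu^{-1}(\C\xi)$ and define $f\colon\cX\to\C$ by $\mu=f\xi$. The function $f$ is smooth, $\Gamma$-invariant and of weight one. The fixed locus $\cX^\gamma$ is smooth, and averaging tangent vectors over $\langle\gamma\rangle$ shows that $f$ restricts to a smooth function on it.

All $\C^*$-fixed points of $\cX^\gamma$ lie in the zero fibre $\cM^\gamma$, whose normal direction has weight one. So \eqref{eq:BB} gives $E(\cX^\gamma)=uv\,E(\cM^\gamma)$. On the other hand $\cX^\gamma\smallsetminus\cM^\gamma\cong\C^*\times\cM_\xi^\gamma$, and therefore
\[
uv\,E(\cM^\gamma)=E(\cM^\gamma)+(uv-1)E(\cM_\xi^\gamma).
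\]
This proves the first equality, and the same calculation applies to the invariant parts. Finally, $f$ is non-constant on every component of $\cX^\gamma$, so by scaling every component meets $\cM_\xi^\gamma$. This gives the statement on dimensions.
\end{proof}

\subsection{The main result}

The cases $n=2,3$ of the following are the main theorem of \cite{GO}.

\begin{theorem}\label{thm:main}
For every prime $n$, every line bundle $\Lambda$ and all generic weights,
\[
E(\cM)=E_\st(\cM/\Gamma).
\]
Both sides are equal to $E(\cM)^\Gamma+(n^{2g}-1)\,c\,(uv)^N\Pi$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:deform} and Theorem~\ref{thm:variant} below, $E(\cM)^\var=E(\cM_\xi)^\var$ is divisible by the coprime polynomials $(uv)^N$ and $\Pi$, and has leading term $(n^{2g}-1)c\,(uv)^{N+m}$. The product $(uv)^N\Pi$ has leading term $(uv)^{N+m}$. Hence the quotient is constant, and
\[
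E(\cM)^\var=(n^{2g}-1)\,c\,(uv)^N\Pi.
\]
For $\gamma\neq e$, Proposition~\ref{prop:deform}, Theorem~\ref{thm:fixed} below and \eqref{eq:shift} give $E(\cM^\gamma)^\Gamma=c\,(uv)^m\Pi$ and $F(\gamma)=N-m$. So each of the $n^{2g}-1$ terms of the sum in \eqref{eq:stringy} equals $c\,(uv)^N\Pi$.
\end{proof}

It remains to prove the two statements just used.

\begin{theorem}\label{thm:variant}
The polynomial $E(\cM_\xi)^\var$ is divisible by $\Pi$, and its leading term is $(n^{2g}-1)c\,(uv)^{N+m}$.
\end{theorem}

\begin{theorem}\label{thm:fixed}
For $\gamma\neq e$, the variety $\cM_\xi^\gamma$ has pure dimension $2m$, and $E(\cM_\xi^\gamma)^\Gamma=c\,(uv)^m\Pi$.
\end{theorem}

\section{Unramified cyclic covers, Pryms and lattices}\label{sec:covers}

\subsection{The kernel of the norm map}

By a \emph{cyclic cover} we mean a connected unramified Galois cover $\pi\colon Y\to X$ of degree $n$. Up to isomorphism over $X$, these correspond to the $(n^{2g}-1)/(n-1)$ subgroups $\langle\gamma\rangle\subset\Gamma$ of order $n$. Under this correspondence $\pi_*\cO_Y=\bigoplus_{i=0}^{n-1}L_\gamma^{-i}$, and $\pi^*L_\gamma$ is trivial.

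\begin{lemma}\label{lem:norm}
Let $f\colon C\to X$ be a map of degree $n$ from a smooth connected projective curve. The kernel of $\Nm\colon\Jac(C)\to\Jac(X)$ has $n$ components if $f$ is a cyclic cover, and is connected otherwise.
\end{lemma}

\begin{proof}
The norm is a surjective homomorphism of tori, inducing $f_*\colon H_1(C,\Z)\to H_1(X,\Z)$ on fundamental groups. So the component group of its kernel is the cokernel $G$ of $f_*$. For a cyclic cover, $G\cong\Z/n$. In general $f$ factors through the unramified abelian cover of $X$ with group $G$. Since $n$ is prime, either $G$ is trivial or that cover is $C$ itself.
\end{proof}

For the rest of this section, fix a cyclic cover $\pi\colon Y\to X$. The genus of $Y$ is $g+m$. Its Prym variety $P$, the identity component of $\ker\Nm$, has dimension $m$. Thus
\begin{equation}\label{eq:prym}
E(P)=\Pi,\qquad E(\Jac(Y))=\Pi\,E(\Jac(X)).
\end{equation}
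Since $\Nm\circ\pi^*$ is multiplication by $n$, the map $P\to\Jac(Y)/\pi^*\Jac(X)$ is an isogeny.

\subsection{Spectral curves normalized by $Y$}

Let $\cA_Y\subset\cA_\xi$ be the set of those $a$ for which the normalization of $C_a$ is isomorphic to $Y$ over $X$. For any line bundle $L$ on $Y$, multiplication by a section $\phi$ of $\pi^*K(D)=K_Y(\pi^{-1}D)$ defines a Higgs field on $\pi_*L$. The roots of its characteristic polynomial $a(\phi)$ are the Galois conjugates of $\phi$. Fix $p_0\in D$ and $y_0\in\pi^{-1}(p_0)$, and set
\[
B=\{\phi\in H^0(Y,\pi^*K(D)) : a(\phi)\in\cA_\xi,\ \res_{y_0}\phi=\xi_{p_0,1}\}.
\]

\begin{lemma}\label{lem:base}
The variety $B$ is a disjoint union of $c$ affine spaces of dimension $m$. The map $\phi\mapsto a(\phi)$ is a bijection from $B$ onto $\cA_Y$, and $\cA_Y$ is closed in $\cA_\xi$.
\end{lemma}

\begin{proof}
We have $a(\phi)\in\cA_\xi$ exactly when $\tr\phi=0$ and the residues of $\phi$ on each fibre $\pi^{-1}(p)$ are the $\xi_{p,i}$ in some order. With the condition at $y_0$, there are $c$ choices of these orders. For each choice the residues sum to zero, so they are the residues of some form. The trace of this form is holomorphic, and subtracting $1/n$ times its pullback gives a trace-free solution. The solutions form a torsor under the kernel of $\tr\colon H^0(K_Y)\to H^0(K)$, which has dimension $m$.

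For $\phi\in B$, the map $\phi\colon Y\to C_{a(\phi)}$ is birational, because both curves are integral of degree $n$ over $X$. Conversely, if $a\in\cA_Y$, the tautological section on $C_a$ pulls back to a section $\phi$ with $a(\phi)=a$. The sections with this polynomial are the $n$ conjugates of $\phi$, and exactly one of them lies in $B$. Finally, $B\to\cA_\xi$ is proper, since the roots of a monic polynomial are bounded in terms of its coefficients.
\end{proof}

\subsection{Lattices}

For $\phi\in B$, consider the subalgebra
\[
\cO_\phi=\rho_*\cO_{C_{a(\phi)}}\subset\pi_*\cO_Y.
\]
As a vector bundle it is $\bigoplus_{i=0}^{n-1}K(D)^{-i}$. Since $\deg\pi_*\cO_Y=0$, its colength is $\delta$, and so $C_{a(\phi)}$ has arithmetic genus $g+m+\delta$. The two algebras agree outside the finite set $\Delta_\phi\subset X$ of zeros of the discriminant of $a(\phi)$.

\begin{definition}
A \emph{$\phi$-lattice} in a line bundle $L$ on $Y$ is a coherent $\cO_\phi$-submodule $V\subset\pi_*L$ which generates $\pi_*L$ over $\pi_*\cO_Y$. Its Higgs field is multiplication by $\phi$.
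\end{definition}

Note that $\pi_*L/V$ is supported on $\Delta_\phi$.

\begin{lemma}\label{lem:lattice}
Let $\phi\in B$.
\begin{enumerate}
\item Each isomorphism class of pairs $(V,\vp)$ with characteristic polynomial $a(\phi)$ comes from a unique $L\in\Pic(Y)$ and a unique $\phi$-lattice in $L$.
\item A $\phi$-lattice $V\subset\pi_*L$ has colength at most $\delta$. Equality holds exactly when $V$ is an invertible $\cO_\phi$-module, and then $\det V\cong\Nm(L)\otimes K(D)^{-\binom n2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (S1), $V$ is an $\cO_\phi$-module whose generic fibre is a line over the function field of $Y$. The $\pi_*\cO_Y$-module which $V$ generates in that line is $\pi_*L$ for a line bundle $L$. This construction is functorial, and it recovers $L$ from any lattice in $L$. The automorphisms of $L$ are scalars, so they preserve every lattice.

(2) Let $x\in X$. For each $y\in\pi^{-1}(x)$, evaluation at $y$ is a non-zero linear map on the stalk $V_x$. A complex vector space is not a finite union of hyperplanes, so some $s\in V_x$ vanishes at no point of $\pi^{-1}(x)$. Then
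\[
\cO_{\phi,x}\,s\subset V_x\subset(\pi_*\cO_Y)_x\,s=(\pi_*L)_x.
\]
This gives the bound, with equality exactly when $V_x=\cO_{\phi,x}s$ for all $x$. If $V$ is invertible, we can take $s$ to be a generator of $V_x$, so equality holds. In that case $\pi_*L/V$ and $\pi_*\cO_Y/\cO_\phi$ have the same length at every point. The determinant formula follows from $\det\pi_*L\cong\Nm(L)\otimes\det\pi_*\cO_Y$.
\end{proof}

For $0\leq\ell\leq\delta$, put $J_\ell=\Pic^{d+\ell}(Y)$ and
\begin{align*}
T_\ell&=\{(\phi,L,V) : \phi\in B,\ L\in J_\ell,\ V\text{ a $\phi$-lattice of colength $\ell$ in }L\},\\
Q_\ell&=\{(\phi,W) : \phi\in B,\ W\text{ a $\phi$-lattice of colength $\ell$ in }\cO_Y\}.
\end{align*}
These are varieties. Indeed, let $\cL$ be a Poincar\'e bundle on $Y\times J_\ell$, and take the product of $B$ with the relative Quot scheme of length $\ell$ quotients of $(\pi\times\mathrm{id})_*\cL$. In this product, invariance of the kernel under $\phi$ is a closed condition and generation is an open one. The two conditions define $T_\ell$, and $Q_\ell$ is obtained in the same way from $\pi_*\cO_Y$.

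Points of $T_\ell$ have $\deg V=d$. Let $T_\ell^\Lambda$ be the fibre of $\det V\colon T_\ell\to\Pic^d(X)$ over $\Lambda$. A line bundle $M\in\Jac(X)$ acts on $T_\ell$ by sending $(\phi,L,V)$ to $(\phi,L\otimes\pi^*M,V\otimes M)$, and the subgroup $\Gamma$ preserves $T_\ell^\Lambda$. Lemmas~\ref{lem:integral}, \ref{lem:base} and~\ref{lem:lattice} give a $\Gamma$-equivariant bijective morphism
\begin{equation}\label{eq:param}
\bigsqcup_{\ell=0}^{\delta}T_\ell^\Lambda\longrightarrow Z_Y:=\cM_\xi\cap h^{-1}(\cA_Y).
\end{equation}

The next proposition says that the space of lattices does not depend on $L$. It is the source of the factor $\Pi$.

\begin{proposition}\label{prop:local}
Zariski locally over $B\times J_\ell$, the varieties $T_\ell$ and $Q_\ell\times J_\ell$ are isomorphic. The isomorphisms $(\phi,L,V)\mapsto(\phi,W,L)$ can be chosen so that $\det V\cong\Nm(L)\otimes\det W$.
\end{proposition}

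\begin{proof}
Fix $(\phi_0,L_0)\in B\times J_\ell$. A line bundle on a quasi-projective variety is trivial near any finite set, and $\pi$ is finite. So there is an open set $\Omega\subset X\times J_\ell$, containing $\Delta_{\phi_0}\times\{L_0\}$, on whose preimage $\cL$ is trivial. Since $X$ is proper,
\[
U=\{(\phi,L) : \Delta_\phi\times\{L\}\subset\Omega\}
\]
is an open neighbourhood of $(\phi_0,L_0)$. Over $U$, all the quotients $\pi_*L/V$ and $\pi_*\cO_Y/W$ are supported in $\Omega$. On $\Omega$, the trivialization identifies $(\pi\times\mathrm{id})_*\cL$ with the pullback of $\pi_*\cO_Y$, and hence identifies the families of quotients supported there. It is $\pi_*\cO_Y$-linear, so it matches $\phi$-lattices with $\phi$-lattices. Corresponding quotients are isomorphic, which gives the relation between the determinants.
\end{proof}

\begin{lemma}\label{lem:dim}
For $\ell<\delta$ we have $\dim Q_\ell<N$. The leading term of $E(Q_\delta)$ is $c\,(uv)^N$.
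\end{lemma}

\begin{proof}
Write $T_\ell(\phi)$ and $Q_\ell(\phi)$ for the fibres over $\phi\in B$. By Lemma~\ref{lem:lattice} there is a bijective morphism $\bigsqcup_\ell T_\ell(\phi)\to\overline J_{a(\phi)}$, taking $T_\delta(\phi)$ onto the locus of line bundles. By (S2), this locus is irreducible of dimension $g+m+\delta$, and its complement has smaller dimension. Proposition~\ref{prop:local} gives
\[
E(T_\ell(\phi))=E(Q_\ell(\phi))\,E(\Jac(Y)).
\]
Comparing leading terms, we find that $\dim Q_\ell(\phi)<\delta$ for $\ell<\delta$, and that $Q_\delta(\phi)$ has dimension $\delta$, with just one component of that dimension. This holds for every $\phi$. Hence $\dim Q_\ell<m+\delta=N$ for $\ell<\delta$, while $Q_\delta$ has dimension $N$, with exactly one $N$-dimensional component over each of the $c$ components of $B$.
\end{proof}

\section{The polynomial $E(\cM_\xi)^\var$}\label{sec:variant}

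\subsection{Reduction to cyclic covers}

\begin{proposition}\label{prop:support}
We have $E(\cM_\xi)^\var=\sum_YE(Z_Y)^\var$, where $Y$ runs over the cyclic covers of $X$.
\end{proposition}

\begin{proof}
The sets $\cA_Y$ are closed and pairwise disjoint. Let $U$ be the complement of their union in $\cA_\xi$, and let $h\colon\cM_U\to U$ be the part of $\cM_\xi$ over $U$. It suffices to show that $\Gamma$ acts trivially on $H^*_c(\cM_U,\Q)$.

Let $a\in U$, let $\nu\colon C\to C_a$ be the normalization, and put
\[
G_a=\{M\in\Pic^0(C_a) : \Nm(\nu^*M)\cong\cO_X\}.
\]
The map $\nu^*\colon\Pic^0(C_a)\to\Jac(C)$ is surjective with connected kernel, and $C$ is not a cyclic cover. So $G_a$ is connected by Lemma~\ref{lem:norm}.

By (S1), the fibre of $\cM_U$ over $a$ is homeomorphic to the projective variety of those $F\in\overline J_a$ with $\det\rho_*F\cong\Lambda$. Representing $M\in\Pic^0(C_a)$ by a divisor supported at smooth points, we see that
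\[
\det\rho_*(F\otimes M)\cong\det\rho_*F\otimes\Nm(\nu^*M).
\]
Thus $G_a$ acts on this fibre, and $\gamma\in\Gamma$ acts as the element $\rho^*L_\gamma\in G_a$. As $G_a$ is connected, $\Gamma$ acts trivially on the cohomology of the fibre.

By proper base change, $\Gamma$ acts trivially on the sheaves $R^jh_*\Q$ on $U$, and hence on the terms $H^i_c(U,R^jh_*\Q)$ of the Leray spectral sequence. Since $\Gamma$ is finite, it also acts trivially on the abutment $H^*_c(\cM_U,\Q)$.
\end{proof}

\subsection{The contribution of one cover}

\begin{proposition}\label{prop:cover}
For each cyclic cover $Y$, the polynomials $E(Z_Y)^\Gamma$ and $E(Z_Y)$ are divisible by $\Pi$. Their leading terms are $c\,(uv)^{N+m}$ and $nc\,(uv)^{N+m}$, respectively.
\end{proposition}

\begin{proof}
By \eqref{eq:param} we may replace $Z_Y$ by the disjoint union of the $T_\ell^\Lambda$.

We begin with the invariant part. The map $\det V\colon T_\ell\to\Pic^d(X)$ is equivariant when $M\in\Jac(X)$ acts on the target through $M^n$. That action is transitive with stabilizer $\Gamma$. Lemma~\ref{lem:abelian} and Proposition~\ref{prop:local} give
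\[
E(\Jac(X))\,E(T_\ell^\Lambda)^\Gamma=E(T_\ell)=E(Q_\ell)\,E(\Jac(Y)).
\]
By \eqref{eq:prym}, this says that
\begin{equation}\label{eq:invariant}
E(T_\ell^\Lambda)^\Gamma=\Pi\,E(Q_\ell).
\end{equation}
Summing over $\ell$ and applying Lemma~\ref{lem:dim} proves the claims about $E(Z_Y)^\Gamma$.

For the full polynomial, Proposition~\ref{prop:local} and additivity give $E(T_\ell^\Lambda)=E(S_\ell)$, where
\[
S_\ell=\{(\phi,W,L)\in Q_\ell\times J_\ell : \Nm(L)\otimes\det W\cong\Lambda\}.
\]
The Prym variety $P$ acts on $S_\ell$ by tensoring $L$. Applying Lemma~\ref{lem:abelian} to the projection $S_\ell\to J_\ell/\pi^*\Jac(X)$ shows that $E(P)=\Pi$ divides $E(S_\ell)$.

The fibres of $S_\ell\to Q_\ell$ are fibres of the norm map, of dimension $m$. So $\dim S_\ell<N+m$ for $\ell<\delta$, by Lemma~\ref{lem:dim}. For $\ell=\delta$, Lemma~\ref{lem:lattice}(2) shows that $\det W$ is constant and
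\[
S_\delta=Q_\delta\times\Nm^{-1}\Big(\Lambda\otimes K(D)^{\binom n2}\Big).
\]
By Lemmas~\ref{lem:dim} and~\ref{lem:norm}, the leading term of $E(S_\delta)$ is $c\,(uv)^N\cdot n\,(uv)^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variant}]
By Proposition~\ref{prop:cover}, each $E(Z_Y)^\var$ is divisible by $\Pi$ and has leading term $(n-1)c\,(uv)^{N+m}$. There are $(n^{2g}-1)/(n-1)$ cyclic covers, so the theorem follows from Proposition~\ref{prop:support}.
\end{proof}

\section{The polynomials $E(\cM_\xi^\gamma)^\Gamma$}\label{sec:stringy}

Let $\gamma\neq e$. Since $n$ is prime, $\gamma$ has order $n$ and determines a cyclic cover $\pi\colon Y\to X$.

\begin{proposition}\label{prop:fixed}
The morphism \eqref{eq:param} maps $T_0^\Lambda$ bijectively onto $\cM_\xi^\gamma$.
\end{proposition}

\begin{proof}
The morphism is injective. A point of $T_0^\Lambda$ has $V=\pi_*L$, and its image is fixed by $\gamma$ because $\pi^*L_\gamma$ is trivial.

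Conversely, let $(V,\vp)\in\cM_\xi^\gamma$ and choose an isomorphism $\theta\colon V\to V\otimes L_\gamma$ commuting with $\vp$. By stability $\theta^n$ is a scalar, and we rescale $\theta$ so that $\theta^n=1$. Then $\theta$ makes $V$ a module over $\pi_*\cO_Y=\bigoplus_iL_\gamma^{-i}$. Hence $V=\pi_*L$ for a sheaf $L$ on $Y$ which is torsion-free of rank one, and so is a line bundle. As $\vp$ commutes with $\theta$, it is multiplication by a section $\phi$ of $\pi^*K(D)$. Pulling back $(L,\phi)$ by a deck transformation, we can arrange that $\phi\in B$. So $(V,\vp)$ comes from $T_0^\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The variety $T_0^\Lambda$ is the product of $B$ with a fibre of the norm map, so it has pure dimension $2m$. By Proposition~\ref{prop:fixed}, so does $\cM_\xi^\gamma$. Since $Q_0=B$, equation \eqref{eq:invariant} and Lemma~\ref{lem:base} give
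\[
E(\cM_\xi^\gamma)^\Gamma=E(T_0^\Lambda)^\Gamma=\Pi\,E(B)=c\,(uv)^m\Pi.\qedhere
\]
\end{proof}

\end{document}
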